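# A sumset law for Furstenberg configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shmerkin and Wang proved that a set $P$ of $\delta$-squares, each met by a Frostman family of $M$ tubes, determines at least $\delta^{-\eta}M|P|^{1/2}$ tubes, unless $P$ concentrates at one particular scale. The best $\eta$ under their hypotheses is now known. We replace the Frostman hypothesis by a weak two-ends condition. For arbitrary branching functions of the points and the directions, we determine the optimal $\eta$ within a factor of 2 and characterise exactly when it is positive. Our lower bound contains the sharp estimates of Ren–Wang and Orponen–Shmerkin, and can be much larger. We deduce a version in which both points and directions are tested at a single scale, with a sharp threshold. These results rest on an incidence inequality that is sharp for every pair of branching functions.

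## 1. Introduction

### 1.1. Setting and known results

Let $\delta=2^{-n}$. A *tube* is the union of the lines $Y=\theta X+b$ with $(\theta,b)$ in a dyadic $\delta$-square of $[-1,1)\times\mathbb R$. We identify squares and tubes with the lower left corners $p=(\xi,\zeta)$ and $\ell=(\theta,b)$ of the corresponding squares.

A *configuration* is a nonempty set $P$ of dyadic $\delta$-squares in $[0,1)^2$, together with a nonempty family $\mathcal T(p)$ of tubes meeting $p$ for each $p\in P$. Put
$$\mathcal T=\bigcup_p\mathcal T(p),\qquad M=\min_p|\mathcal T(p)|,\qquad P(T)=\{p:T\in\mathcal T(p)\}.$$
A finite set is a $(\delta,s,K)$*-set* if each dyadic cube of side $\rho\in[\delta,1]$ contains a proportion at most $K\rho^s$ of it. We mostly state results for sequences of configurations with $\delta\to0$. All $o(1)$ terms are uniform over points, tubes and scales.

Shmerkin and Wang [SW] proved the lower bound $s+t/2+\epsilon(s,t)$ for the dimension of $(s,t)$-Furstenberg sets. The most general form of their discretised estimate, [SW, Theorem 1.5], also extends Bourgain's projection theorem. It assumes that the slopes of each $\mathcal T(p)$ form a $(\delta,s,\delta^{-o(1)})$-set, and that
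$$|P\cap Q|\le\delta^{u-o(1)}|P|\quad\text{for all squares }Q\text{ of side }\delta|P|^{1/2}.\tag{1}$$
It concludes that, for some *gain* $\eta=\eta(s,u)>0$,
$$|\mathcal T|\ge\delta^{-\eta+o(1)}M|P|^{1/2}.\tag{2}$$

Ren and Wang, building on Orponen–Shmerkin [OS2], then found the sharp dimension bound $s+\gamma(s,t)$, where
$$\gamma(s,t)=\min\{t,(s+t)/2,1\}.$$
Their discretised theorem is our only deep input.

**Theorem RW** ([RW, Theorem 4.1]). *Given $s\in(0,1]$, $t\in(0,2]$ and $\tau>0$, there is $\epsilon>0$ such that the following holds for small $\delta$. If $P$ is a $(\delta,t,\delta^{-\epsilon})$-set and the slopes of each $\mathcal T(p)$ form a $(\delta,s,\delta^{-\epsilon})$-set, then $|\mathcal T|\ge\delta^{-\gamma(s,t)+\tau}M$.*

In [RW] the families $\mathcal T(p)$ have comparable sizes. Dyadic pigeonholing removes this restriction.

The best later results known to us are the following.

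- Orponen and Shmerkin [OS3, Theorem 1.2] proved (2) with $\eta=su/2$ under the hypotheses of [SW]. This is sharp in terms of $s$ and $u$.
- Demeter–Wang [DW] and Wang–Wu [WW1, WW2] allow two-ends conditions on $\mathcal T(p)$, at the price of conditions on $P$ at every scale. For example, if $P$ is a Katz–Tao $(\delta,1)$-set, then $|\mathcal T|\ge\delta^{1/2+o(1)}M^{3/2}|P|$.
- Cohen, Shmerkin, Wang and Zakharov [CSWZ] replace $\gamma(s,t)$ by $\min\{t,1\}$ when the directions are *spread-out*. This is a stronger, local condition which is not determined by the branching function.

### 1.2. New results

A *$d$-profile* is a nondecreasing $d$-Lipschitz function on $[0,1]$ that vanishes at $0$. A finite multiset in $\mathbb R^d$ *has profile* (or branching function) $f$ if every dyadic cube of side $\delta^x$ that meets it contains a proportion $\delta^{f(x)+o(1)}$ of it, for $0\le x\le1$.

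A sequence of configurations is *broad* if, for some $\epsilon=o(1)$, no interval of length $\delta^\epsilon$ contains more than a proportion $\epsilon$ of the slopes of any $\mathcal T(p)$. The hypothesis of [SW] on slopes implies broadness for every $s>0$.

For $\lambda,\mu\in[0,1]$, let $\lambda\boxplus\mu=\min\{1,\lambda+\mu\}$ if $\lambda\mu>0$, and $\lambda\boxplus\mu=0$ otherwise. For measurable $\alpha,\sigma:[0,1]\to[0,1]$, extended by zero, define
$$(\alpha\oplus\sigma)(z)=\operatorname*{ess\,sup}_x\ \alpha(x)\boxplus\sigma(z-x).$$
This function is lower semicontinuous, since its strict superlevel sets are unions of open sets $\{1_{\alpha\ge q}*1_{\sigma\ge q'}>0\}$. For finite unions of nondegenerate intervals, $1_A\oplus1_C=1_{A+C}$ almost everywhere.

Let $f$ be a 2-profile and $g$ a 1-profile, and write $\phi=f'/2$. Call a measurable function $0\le\alpha\le\phi$ *admissible* if
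$$\int_x^z(f'-\alpha)\ \ge\ \int_x^z\max\{\phi,\ (\alpha1_{[x,1]})\oplus g'\}\qquad(0\le x<z\le1).\tag{3}$$
For example, $\alpha=0$ is admissible. Define
$$\eta(f,g)=\inf_{\alpha\text{ admissible}}\int_0^1(\phi-\alpha).$$

**Theorem A.** *Let $f$ be any 2-profile and $g$ any 1-profile. Consider broad sequences in which $P$ has profile $f$ and the slopes of each $\mathcal T(p)$ have profile $g$.*

1. *Every such sequence satisfies $|\mathcal T|\ge\delta^{-\eta(f,g)+o(1)}M|P|^{1/2}$.*
2. *Some such sequence, with the same slopes at every point, satisfies $|\mathcal T|\le\delta^{-2\eta(f,g)-o(1)}M|P|^{1/2}$.*
3. *We have $\eta(f,g)=0$ if and only if $\phi\oplus g'\le\phi$ almost everywhere on $[0,1]$.*
4. *Suppose $g(y)\ge sy$ for all $y$, where $s>0$. If $f(x)\ge tx$ for all $x$, then $f(1)/2+\eta(f,g)\ge\gamma(s,t)$. If $f(1-f(1)/2)\ge u$, then $\eta(f,g)\ge su/2$.*

Parts 1–3 give a necessary and sufficient condition for a gain. Proposition 7 extends part 1 to configurations without a prescribed profile. By part 4, the lower bound therefore contains Theorem RW, [SW, Theorem 1.5] and [OS3, Theorem 1.2].

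**Example.** Let $f(x)=x$. Let $g'=1$ on $[\frac12,\frac12+\kappa]$ and $g'=\kappa$ elsewhere, with $\kappa>0$ small. The bounds of Ren–Wang, Orponen–Shmerkin and Wang–Wu quoted above all apply, and give gain at most $\kappa$. In contrast, $\eta(f,g)\ge1/8$ for every $\kappa$.

To see this, let $\alpha$ be admissible and put $Z=\{\alpha>0\}\cap[0,\frac12]$. Clearly $\int(\phi-\alpha)\ge\frac12(\frac12-|Z|)$. Also $\alpha\oplus g'=1$ almost everywhere on $Z+\frac12$, so (3) gives $\int(\phi-\alpha)\ge\frac12|Z|$. Average the two bounds.

The next theorem replaces the Frostman condition of [SW] by a single-scale condition. Put
$$\Gamma(u,v)=\min_{j=1,2,\dots}(u/j+jv)\ \ge\ 2\sqrt{uv}.$$

**Theorem B.** *Let $u>0$ and $0<v\le w\le1$. Suppose that a broad sequence satisfies (1), and that no interval of length $\delta^w$ contains more than a proportion $\delta^{v-o(1)}$ of the slopes of any $\mathcal T(p)$. Then (2) holds with*
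$$\eta=\min\Big\{\frac v2,\ \frac{\Gamma(u,v)-w}{6}\Big\}.$$
*For $u\le1/4$ this is sharp in two respects. No gain larger than $v/2$ is valid, and no positive gain is valid when $w\ge\Gamma(u,v)$.*

For instance, take $u=1/4$ and $v=0.01$. The optimal gain is exactly $0.005$ for $w\le0.07$, is positive for $w<0.1$, and is zero for $w\ge0.1$.

Both theorems come from the following exact law, in the localised form of Proposition 6. It requires no non-concentration hypothesis.

**Theorem C.** *Let $a$ and $g$ be any 1-profiles. Suppose the abscissae of each $P(T)$ have profile $a$ and the slopes of each $\mathcal T(p)$ have profile $g$. Then*
$$|\mathcal T|\ \ge\ M\,\delta^{-\int_0^1a'\oplus g'+o(1)}.$$
*For every pair $(a,g)$, some sequence attains equality.*

We do not close the factor 2 in Theorem A or optimise the constant 6 in Theorem B. We use Theorem RW and do not reprove it. The Hausdorff dimension bound of [RW] is sharp, so our improvements concern the discretised theorem.

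### 1.3. Method and credit

The usual induction on scales [OS1, SW, OS3] cuts the scales of $P$ into consecutive blocks. We instead pair any spatial scale $\delta^x$ with any angular scale $\delta^y$. We then resample the point and the line independently inside their common $\delta^x\times\delta^{x+y}$ rectangle. This preserves all lower bounds on branching, and lowers the mutual information by exactly the local contribution. Contributions from different values of $x+y$ can therefore be added, with no monotonicity required of $x$ or $y$. This is the main new step.

Several tools are borrowed. Rescaling of rectangles and limiting branching functions appear in [OS1, CPZ]. Conditionally independent copies are standard in information theory [ZY]. Lemma 2 is a bootstrap in the spirit of [OSW]. Our examples extend those of Orponen and Ren [OR]. The reduction modulo $w$ in Section 7 follows Ruzsa [Ru].

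## 2. The Ren–Wang theorem in terms of information

Logarithms are to base $1/\delta$. Random variables take finitely many values and depend on $\delta$. Let $\imath(U\mid V)$ be the quantity $-\log\mathbb P(U=\cdot\mid V=\cdot)$ evaluated at $(U,V)$, and put
$$\imath(U;V\mid W)=\imath(U\mid W)-\imath(U\mid V,W).$$
Their expectations are the entropy $H(U\mid V)$ and the mutual information $I(U;V\mid W)$. The chain rule holds pointwise for $\imath$. Write $X\succeq Y$ if $\mathbb P(X<Y-\epsilon)\to0$ for every $\epsilon>0$. Write $X\simeq Y$ if also $Y\succeq X$.

We use three elementary facts.

**(I1)** Since $\mathbb E\,\delta^{\imath(U;V\mid W)}\le1$, we have $\mathbb P(\imath(U;V\mid W)<-\lambda)\le\delta^\lambda$. Hence $\imath(U\mid W)\succeq\imath(U\mid V,W)$. Moreover, $\imath(U;V\mid W)\succeq c$ implies $I(U;V\mid W)\ge c-o(1)$.

**(I2)** If $U$ takes at most $N$ values given $V$, then $\mathbb P(\imath(U\mid V)>\log N+\lambda)\le\delta^\lambda$. Thus variables that determine each other up to $O(1)$ choices are interchangeable. If $N=\delta^{-O(1)}$ and $\imath(U\mid V)\simeq c$, then $H(U\mid V)\to c$.

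**(I3)** Let $\mathbb P'$ be $\mathbb P$ conditioned on an event of probability $\delta^{o(1)}$, and let $\imath'$ be its information function. Then $\imath'(U)\simeq\imath(U)$ under $\mathbb P'$. Indeed, $\imath'(U)\ge\imath(U)-o(1)$ and $\mathbb E'\delta^{\imath(U)-\imath'(U)}\le1$.

For a real or vector variable $U$ and $x>0$, let $U_x$ be $U$ rounded down to the grid of mesh $2^{-\lfloor xn\rfloor}$. Set $U_0=0$. A *$z$-pair* is a uniformly bounded random pair $p=(\xi,\zeta)$, $\ell=(\theta,b)$ with
$$\zeta-\theta\xi-b=O(\delta^z).$$

**Lemma 1.** *Let $(p,\ell)$ be an $h$-pair with $h>0$, let $W$ be any random variable, and let $s\in(0,1]$, $t\in(0,2]$. Suppose that*
$$\imath(p_x\mid W)\succeq tx,\qquad\imath(\theta_x\mid p,W)\succeq sx\qquad(0\le x\le h).$$
*Then $\imath(p_h;\ell_h\mid W)\succeq\gamma(s,t)h$.*

*Proof.* By (I1) the hypotheses hold for $(p_h,\ell_h)$. After changing $\delta$, we may assume that $h=1$ and $p,\ell\in\delta\mathbb Z^2$. Write $\gamma=\gamma(s,t)$.

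Suppose that, for some $\tau>0$, the event $\{\imath(p;\ell\mid W)\le\gamma-3\tau\}$ has probability bounded below along a subsequence. Fix a small $\epsilon=1/N$. By the hypotheses, (I2) and pigeonholing, this event has a subevent $E$ of probability at least $c>0$, independent of $\delta$, on which:

- $\imath(p_x\mid W)\ge tx-\epsilon$ and $\imath(\theta_x\mid p,W)\ge sx-\epsilon$ for $x=\epsilon,2\epsilon,\dots,1$;
- $\imath(p\mid W)\in[k,k+\epsilon]$ and $\imath(\theta\mid p,W)\in[m,m+\epsilon]$, for some numbers $k,m$;
- $\imath(\ell\mid p,W)\le m+2\epsilon$.

Condition on a value of $W$ for which $E$ still has probability at least $c$. Let $P$ be the set of values of $p$ with $\mathbb P(E\mid p)\ge c/2$. This set has probability at least $c/2$, and each of its points has probability between $\delta^{k+\epsilon}$ and $\delta^k$. The first condition therefore shows that $P$ is a $(\delta,t,O(\delta^{-4\epsilon}))$-set. In the same way, for $p\in P$, the slopes occurring with $p$ on $E$ form a $(\delta,s,O(\delta^{-4\epsilon}))$-set of size $\gtrsim\delta^{-m}$.

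A fixed affine map and $O(\delta)$ changes of intercepts turn these data into a configuration, at the cost of constant factors. If $\epsilon$ is small, Theorem RW shows that $\gtrsim\delta^{-m-\gamma+\tau}$ lines occur on $E$. But each of these lines has probability at least $\delta^{m+2\epsilon+\gamma-3\tau}$. This is impossible when $\epsilon<\tau$. ∎

**Lemma 2.** *Let $(p,\ell)$ be an $h$-pair, let $W$ be any random variable, and let $\lambda,\mu\in(0,1]$. Suppose that*
$$\imath(\xi_x\mid\ell,W)\succeq\lambda x,\qquad\imath(\theta_x\mid p,W)\succeq\mu x\qquad(0\le x\le h).$$
*Then $I(p;\ell\mid W)\ge(\lambda\boxplus\mu)h-o(1)$.*

*Proof.* Let $\beta\in[0,1]$ be the largest number such that $\imath(p_x;\ell_x\mid W)\succeq\beta x$ for all $x\le h$. It exists by (I1). Again by (I1),
$$\imath(p_x\mid W)=\imath(p_x;\ell_x\mid W)+\imath(p_x\mid\ell_x,W)\succeq(\beta+\lambda)x.$$
Applying Lemma 1 at every scale $x\le h$ gives
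$$\beta\ge\min\{\beta+\lambda,\ (\beta+\lambda+\mu)/2,\ 1\}.$$
Since $\lambda>0$, this forces $\beta\ge\min\{1,\lambda+\mu\}$. Now use (I1) and $I(p;\ell\mid W)\ge I(p_h;\ell_h\mid W)$. ∎

Call a pair *broad* if, for each fixed $e>0$,
$$\mathbb E\sup_J\mathbb P(\theta\in J\mid p)\to0,$$
where $J$ ranges over intervals of length $\delta^e$.

**Lemma 3.** *If $(p,\ell)$ is a broad $z$-pair and $x<z$, then $I(p;\ell\mid p_x)\ge\frac12H(p_z\mid p_x)-o(1)$.*

*Proof.* Let $\ell'$ be a conditionally independent copy of $\ell$ given $p$, and fix $e>0$. With probability $1-o(1)$, the two slopes differ by at least $\delta^e$. In that case $\ell$ and $\ell'$ determine $p_z$ up to $O(\delta^{-e})$ choices. Hence
$$2I(p;\ell\mid p_x)\ge I(p;\ell,\ell'\mid p_x)\ge H(p_z\mid p_x)-e-o(1).$$
Let $e\to0$. ∎

## 3. Resampling in rectangles

Let $a,g$ be 1-profiles. A pair *dominates* $(a,g)$ if, for all $0\le x<x'\le1$,
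$$\imath(\xi_{x'}\mid\xi_x,\ell)\succeq a(x')-a(x),\qquad\imath(\theta_{x'}\mid\theta_x,p)\succeq g(x')-g(x).$$

Given a $z$-pair and $x,y\ge0$ with $x+y\le z\le1$, define the *rectangle*
$$R=(\xi_x,\theta_y,r),\qquad r=(\zeta-\theta_y\xi)_{x+y}.$$
When $y=0$, it is simply $p_x$. Put
$$U=\zeta-\theta_y\xi-r,\qquad V=b+(\theta-\theta_y)\xi_x-r.$$
Then $U$ is a function of $(p,R)$, $V$ is a function of $(\ell,R)$, and
$$\zeta-\theta\xi-b=U-V-(\theta-\theta_y)(\xi-\xi_x).\tag{4}$$
We have $U=O(\delta^{x+y})$ by definition, so $V=O(\delta^{x+y})$ by (4). Consequently:
$$(p,\theta_y)\text{ determines }R,\quad\text{and }(\ell,\xi_x)\text{ determines }R\text{ up to }O(1)\text{ choices.}\tag{5}$$

To *resample at* $(x,y)$, first draw $R$. Then draw $p^*$ and $\ell^*$ independently from the conditional laws of $p$ and $\ell$ given $R$. Thus $(p^*,R)$ has the law of $(p,R)$, and $(\ell^*,R)$ has the law of $(\ell,R)$.

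**Lemma 4.** *Suppose that the $z$-pair $(p,\ell)$ dominates $(a,g)$, and resample at $(x,y)$.*

(a) *The pair $(p^*,\ell^*)$ is an $(x+y)$-pair that dominates $(a,g)$. It is broad if $(p,\ell)$ is.*

(b) *We have $I(p;\ell)=I(p^*;\ell^*)+I(p;\ell\mid R)$.*

(c) *For $x_0\le x$, we have $I(p^*_{x_0};\ell^*)=I(p_{x_0};\ell)+o(1)$.*

*Proof.* The first two coordinates of $R$ equal $\xi^*_x$ and $\theta^*_y$. The bounds on $U$ and $V$ persist, because each involves only one of $(p,R)$ and $(\ell,R)$. So (4) shows that the new pair is an $(x+y)$-pair. Statement (5) also persists.

The variables $(p^*,\theta_y^*)$ and $(p,\theta_y)$ have the same law. This gives the domination inequality for slopes on intervals $[y_1,y_2]\subset[0,y]$. If $y\le y_1<y_2$, then (5) and conditional independence give
$$\imath(\theta^*_{y_2}\mid\theta^*_{y_1},p^*)=\imath(\theta^*_{y_2}\mid\theta^*_{y_1},p^*,R)=\imath(\theta^*_{y_2}\mid\theta^*_{y_1},R).$$
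The last variable has the law of $\imath(\theta_{y_2}\mid\theta_{y_1},R)$. By (I1) and (5),
$$\imath(\theta_{y_2}\mid\theta_{y_1},R)\succeq\imath(\theta_{y_2}\mid\theta_{y_1},p)\succeq g(y_2)-g(y_1).$$
The chain rule handles intervals containing $y$. The argument for $\xi^*$ is the same, using the second half of (5) and (I2).

If $y>0$, broadness persists because the law of $(p,\theta_y)$ is unchanged and it suffices to check exponents $e\le y$. If $y=0$, the law of $\theta^*$ given $p^*$ is the law of $\theta$ given $p_x$. This is an average of laws given $p$, so broadness persists by convexity. This proves (a).

In both pairs, $R$ is a function of the point and the line. Therefore
$$H(p,\ell)=H(R)+H(p,\ell\mid R),\qquad H(p^*,\ell^*)=H(R)+H(p\mid R)+H(\ell\mid R).$$
The marginal laws agree, so subtracting gives (b).

For any $x_0$-pair, $I(p_{x_0};\ell)=H(p_{x_0})-H(\xi_{x_0}\mid\ell)+o(1)$. The laws of $p$ and of $(\xi_x,\ell)$ are unchanged, which gives (c). ∎

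**Lemma 5.** *Let $(p,\ell)$ be an $(x+y+h)$-pair that dominates $(a,g)$, where $x+y+h\le1$. Suppose that $\lambda,\mu\in(0,1]$ and*
$$a(x+e)-a(x)\ge\lambda e,\qquad g(y+e)-g(y)\ge\mu e\qquad(0\le e\le h).\tag{6}$$
*Then the rectangle $R$ at $(x,y)$ satisfies $I(p;\ell\mid R)\ge(\lambda\boxplus\mu)h-o(1)$.*

*Proof.* By (4), the variables
$$\tilde p=\big(\delta^{-x}(\xi-\xi_x),\ \delta^{-x-y}U\big),\qquad\tilde\ell=\big(\delta^{-y}(\theta-\theta_y),\ \delta^{-x-y}V\big)$$
form an $h$-pair. Given $R$, the maps $p\mapsto\tilde p$ and $\ell\mapsto\tilde\ell$ are injective. By (5) and (I2), for $e\le h$,
$$\imath(\tilde\xi_e\mid\tilde\ell,R)\simeq\imath(\xi_{x+e}\mid\xi_x,\ell)\succeq\lambda e,$$
$$\imath(\tilde\theta_e\mid\tilde p,R)\simeq\imath(\theta_{y+e}\mid\theta_y,p)\succeq\mu e.$$
Apply Lemma 2 with $W=R$. ∎

**Proposition 6.** *Let $(p,\ell)$ be a 1-pair that dominates $(a,g)$, and let $0\le x_0<z_0\le1$. Then*
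$$I(p_{z_0};\ell)-I(p_{x_0};\ell)\ge\int_{x_0}^{z_0}\psi-o(1),\qquad\psi=(a'1_{[x_0,1]})\oplus g'.$$
*If the pair is broad and $H(p_x)\to f(x)$ for all $x$, then $\psi$ may be replaced by $\max\{\psi,f'/2\}$.*

*Proof.* We call an interval $[z,z+h]\subset[x_0,z_0]$ a *window*, with a *base* $(x,y)$ and a *value*, in each of these cases:

- The base satisfies $x+y=z$, $x\ge x_0$, $y\ge0$ and (6). The value is $(\lambda\boxplus\mu)h$.
- The base is $(z,0)$ and the value is $0$.
- Under the additional hypotheses, the base is $(z,0)$ and the value is $\frac12(f(z+h)-f(z))$.

Take finitely many disjoint windows. First resample at $(z_0,0)$. By Lemma 4(b), this produces a $z_0$-pair with mutual information $I(p_{z_0};\ell)$. Then resample at the bases of the windows, taking the windows from right to left.

When we reach $[z,z+h]$, the current pair is a $(z+h)$-pair that dominates $(a,g)$. Its point has the original law, and it is broad if the original pair was. By Lemmas 3, 4(b) and 5, the next resampling lowers the mutual information by at least the value of the window, up to $o(1)$.

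Every base has $x\ge x_0$. So by Lemma 4(c), the final mutual information is at least $I(p_{x_0};\ell)-o(1)$. Hence
$$I(p_{z_0};\ell)-I(p_{x_0};\ell)\ge\text{the sum of the values}-o(1).\tag{7}$$

Let $\Psi$ be the integrand in the assertion being proved, and fix $\epsilon>0$. If $\psi(z)>0$, there is $x\ge x_0$ such that $a'(x)$ and $g'(z-x)$ exist, are positive, and nearly attain the essential supremum defining $\psi(z)$. Then (6) holds for all small $h$, with $\lambda,\mu$ slightly below these derivatives.

Using also the other two kinds of windows and Lebesgue differentiation, we obtain the following for almost every $z\in(x_0,z_0)$: every sufficiently short interval $[z,z+h]$ is a window of value at least $\int_z^{z+h}\Psi-\epsilon h$. By Vitali's covering theorem, finitely many disjoint such windows cover $[x_0,z_0]$ up to measure $\epsilon$. Their values sum to at least $\int_{x_0}^{z_0}\Psi-2\epsilon$. They do not depend on $\delta$, so (7) completes the proof. ∎

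## 4. The lower bounds

**Proof of the inequality in Theorem C.** Choose $(p,\ell)$ uniformly among the pairs with $\ell\in\mathcal T(p)$. This 1-pair dominates $(a,g)$, and
$$I(p;\ell)=H(\ell)-H(\ell\mid p)\le\log(|\mathcal T|/M).$$
Apply Proposition 6 on $[0,1]$. ∎

**Proposition 7.** *Every broad sequence has a subsequence along which (2) holds with $\eta=\eta(f,g)$, for some profiles $f,g$ with the following property. There are $p\in P$ and a slope $\theta$ of $\mathcal T(p)$ such that, uniformly for $0<x\le1$:*

- *the dyadic $\delta^x$-square containing $p$ contains a proportion $\delta^{f(x)+o(1)}$ of $P$;*
- *the dyadic $\delta^x$-interval containing $\theta$ contains a proportion $\delta^{g(x)+o(1)}$ of the slopes of $\mathcal T(p)$.*

*Proof.* Choose $p$ uniformly from $P$, and then $\ell$ uniformly from $\mathcal T(p)$. Consider the random triple of nondecreasing functions
$$x\longmapsto\big(\imath(p_x),\ \imath(\theta_x\mid p),\ \imath(\xi_x\mid\ell)\big).$$
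Apply (I2) to their increments on a fine grid. With probability $1-o(1)$, the triple is within uniform distance $o(1)$ of the compact set of triples consisting of a 2-profile and two 1-profiles. By compactness, there is such a triple $(f,g,a)$ for which the probability of each neighbourhood has positive upper limit.

Pass to a subsequence and shrink the neighbourhoods slowly. We obtain events $E$ on which the random triple converges uniformly to $(f,g,a)$, with $\mathbb P(E)=\delta^{o(1)}$ and $\mathbb P(E)\ge\sqrt\epsilon$. Here $\epsilon=o(1)$ is the broadness parameter. Any outcome in $E$ supplies the required $p$ and $\theta$. In particular,
$$\log|P|\to f(1),\qquad\log M\le g(1)+o(1),$$
since only $O(1)$ tubes meeting $p$ have a given slope.

Now condition on $E$. The new pair is broad, because $\sum_p\sup_J\mathbb P(p,\theta\in J)$ increases by a factor of at most $1/\mathbb P(E)$. By (I3), the three new information functions converge in probability to $f,g,a$. Thus the pair dominates $(a,g)$, and (I2) gives
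$$H(p_x)\to f(x),\qquad I(p_x;\ell)\to f(x)-a(x),\qquad H(\ell\mid p)\to g(1).$$
Proposition 6 now gives (3) for $\alpha=a'$. Differentiating (3) shows that $a'\le\phi$ almost everywhere, so $a'$ is admissible. Finally,
$$\log|\mathcal T|\ge H(\ell)=f(1)-a(1)+g(1)+o(1).$$
Since $f(1)/2-a(1)=\int(\phi-a')\ge\eta(f,g)$, this proves (2). ∎

If the sequence has prescribed profiles, they must equal those in Proposition 7. Applying the proposition to every subsequence proves **Theorem A(1)**.

## 5. Examples

For a subset $E$ of the line, $|E|$ now denotes Lebesgue measure when $E$ is a union of intervals. Its *distribution function* is $x\mapsto|E\cap[0,x]|$.

**Lemma 8.** *Let $\alpha,\sigma,\phi:[0,1]\to[0,1]$ be measurable, and let $\epsilon>0$. There are finite unions of closed intervals $A,C,S\subset[0,1]$, with distribution functions within $\epsilon$ of the primitives of $\alpha,\sigma,\phi$ respectively, such that $B=S\cup((A+C)\cap[0,1])$ satisfies*
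$$|B|\le\int_0^1\max\{\phi,\alpha\oplus\sigma\}+\epsilon.$$
*If $\alpha\le\phi$, we may take $A\subset S$.*

*Proof.* By Lusin's theorem, choose a compact set $K\subset\{\alpha>0\}$, omitting measure less than $\epsilon/2$, such that $\alpha|_K$ is continuous and every point of $K$ is a Lebesgue point of $\alpha$. Choose $L$ in the same way for $\sigma$. The Lebesgue point property gives
$$\alpha(x)\boxplus\sigma(y)\le(\alpha\oplus\sigma)(x+y)\qquad(x\in K,\ y\in L).\tag{8}$$

Let $J_i=[i/N,(i+1)/N]$. Put $\alpha_i=\max_{K\cap J_i}\alpha$ and $\sigma_i=\max_{L\cap J_i}\sigma$, with $\max\emptyset=0$. Let $\phi_i$ be the average of $\phi$ on $J_i$. If $\alpha\le\phi$, replace $\alpha_i$ by $\min\{\alpha_i,\phi_i\}$. As $N\to\infty$, the corresponding step functions converge almost everywhere to $\alpha1_K$, $\sigma1_L$ and $\phi$.

Set $A=\bigcup_{\alpha_i>0}[i/N,(i+\alpha_i)/N]$, and define $C$ and $S$ likewise. Their distribution functions are as required for large $N$. Up to endpoints, $B\cap J_k$ is an initial segment of $J_k$ of relative length at most $\max\{\phi_k,\beta_k\}$, where
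$$\beta_k=\max\{\alpha_i\boxplus\sigma_j:\ i+j\in\{k-1,k\}\}.$$
By compactness, continuity and (8), the step functions with values $\beta_k$ have pointwise upper limit at most $\alpha\oplus\sigma$. The reverse Fatou lemma gives the bound on $|B|$. ∎

For a finite union of intervals $E\subset[0,1]$, define the digit set
$$D(E)=\Big\{\sum_{1\le j\le n,\ j/n\in E}e_j2^{-j}:\ e_j\in\{0,1\}\Big\}.$$
Its profile is the distribution function of $E$.

**Lemma 9.** *Fix finite unions of intervals $A,C,S\subset[0,1]$, and let $B=S\cup((A+C)\cap[0,1])$. The set $D(S)-D(C)\cdot D(A)$ is covered by $\delta^{-|B|-o(1)}$ intervals of length $\delta$.*

*Proof.* Each element has the form $\sum m_j2^{-j}$, with integers $|m_j|\le n+1$ that vanish unless $j/n\in S\cup(A+C)$. The terms with $j>n$ sum to $O(n\delta)$. The terms belonging to one component $J$ of $B$ sum to one of $O(n\delta^{-|J|})$ values. The number of components is fixed. ∎

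In the examples below, given $P$ and $C$, the family $\mathcal T(\xi,\zeta)$ consists of the tubes $(\theta,(\zeta-\theta\xi)_1)$ with $\theta\in D(C)$.

**Proof of Theorem A(2).** Let $\alpha$ be admissible and put $X=\int(\phi-\alpha)$. Apply Lemma 8 with $\sigma=g'$. By (3) on $[0,1]$, we obtain $A\subset S$ with
$$|S\setminus A|\le X+2\epsilon,\qquad|B\setminus S|\le X+2\epsilon.\tag{9}$$
Add a very short interval $[0,\epsilon']$ to $C$. Since $A\subset S$ has finitely many components, this increases $|B|$ and $|C|$ by less than $\epsilon$. It also makes the configurations broad.

Take $P=D(S)\times D(S)$. The set $D(S)$ is a union of $\delta^{-|S\setminus A|+o(1)}$ translates of $D(A)$. By Lemma 9, the number of tubes of any one slope is therefore at most
$$\delta^{-|S\setminus A|-|B|-o(1)}\le\delta^{-2X-5\epsilon-o(1)}|P|^{1/2}.$$
Let $X\to\eta(f,g)$ and $\epsilon\to0$, and take a diagonal sequence. ∎

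**Proof of sharpness in Theorem C.** Apply Lemma 8 with $(\alpha,\sigma,\phi)=(a',g',0)$, and take $P=D(A)\times D(B)$. There are $\delta^{-|A|-|B|-|C|+o(1)}$ incidences $(p,T)$ with $T\in\mathcal T(p)$. Lemma 9, with $S=B$, gives
$$|\mathcal T|\le\delta^{-|B|-|C|-o(1)}.$$

It remains to make every $P(T)$ have the right profile. For each $x\in\{0,1/n,\dots,1\}$, partition the incidences by the value of $(p,\theta_x)$, and also by the value of $(T,\xi_x)$. The classes have sizes at most $\delta^{-|C\cap[x,1]|-o(1)}$ and $\delta^{-|A\cap[x,1]|-o(1)}$ respectively. Counting the classes shows that their average sizes match these bounds up to factors $\delta^{o(1)}$.

Repeatedly delete any nonempty class whose current size is less than $1/(4n+4)$ times the original average for its partition. There are $2n+2$ partitions, so at most half of the incidences are deleted. In what remains, the abscissae of each $P(T)$ and the slopes of each $\mathcal T(p)$ have the distribution functions of $A$ and $C$ as their profiles. Moreover, $|\mathcal T|/M\le\delta^{-|B|-o(1)}$, and $|B|\le\int_0^1a'\oplus g'+\epsilon$. Let $\epsilon\to0$ along a diagonal sequence. ∎

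## 6. Properties of the gain

**Proof of Theorem A(3).** If $\phi\oplus g'\le\phi$ almost everywhere, then $\alpha=\phi$ is admissible, so $\eta(f,g)=0$.

Conversely, suppose that $\eta(f,g)=0$. Choose admissible $\alpha_k$ converging to $\phi$ in $L^1$ and almost everywhere. By (3), $\int_0^1(\alpha_k\oplus g'-\phi)_+\to0$. Since $\boxplus$ is lower semicontinuous, $\liminf_k\alpha_k\oplus g'\ge\phi\oplus g'$ pointwise. Fatou's lemma gives $\int_0^1(\phi\oplus g'-\phi)_+=0$. ∎

**Proof of Theorem A(4).** Let $\alpha$ be admissible, with primitive $a$. We first note a continuous analogue of Mann's theorem. If $\lambda>0$ and $a(x+e)-a(x)\ge\lambda e$ for $0\le e\le z-x$, then
$$\int_x^z(\alpha1_{[x,1]})\oplus g'\ge\min\{1,\lambda+s\}(z-x).\tag{10}$$
Indeed, translating and rescaling reduces this to $[x,z]=[0,1]$. It then follows by applying Lemma 2 to a uniformly random incidence in the extremal configurations of Theorem C.

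Next we claim that, if $t\in[0,2]$ and $f(x)-f(x_0)\ge t(x-x_0)$ on $[x_0,z]$, then
$$\int_{x_0}^z(f'-\alpha)\ge\gamma(s,t)(z-x_0).\tag{11}$$
Write $\gamma=\gamma(s,t)$, take $\lambda>t-\gamma$, and let $x$ minimise $a(x)-\lambda x$ on $[x_0,z]$. The integral over $[x_0,x]$ is at least $(t-\lambda)(x-x_0)$. By (3) and (10), the integral over $[x,z]$ is at least $\min\{1,\lambda+s\}(z-x)\ge\gamma(z-x)$. Letting $\lambda\downarrow t-\gamma$ proves (11). Taking $[x_0,z]=[0,1]$ gives the first assertion.

For the second assertion we follow the scale decomposition of [OS3]. Let $F$ be the greatest convex minorant of $f$. Apply (11) on each component of $\{F<f\}$, where $F$ is affine. At almost every point $x$ of $\{F=f\}$, apply (11) on $[x,x+h]$ with $t=F'(x)$ and let $h\to0$. Together these give $\int(f'-\alpha)\ge\int\gamma(s,F')$. Since $F(0)=0$ and $F(1)=f(1)$,
$$\int_0^1(\phi-\alpha)\ge\frac12\int_0^1\min\{F',s,2-F'\}\ge\frac s2\int_0^1\min\{F',2-F'\}.$$

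Put $x^*=1-f(1)/2$, and let $x_1$ minimise $f(x)-x$. The last integral equals $2f(x_1)+2(x^*-x_1)$. If $x_1\le x^*$, this is at least $f(x^*)\ge u$, because $f$ is nonnegative and 2-Lipschitz. If $x_1\ge x^*$, it is again at least $u$, because $f(x_1)\ge u$ and $f(x_1)\ge f(1)-2(1-x_1)=2(x_1-x^*)$. ∎

## 7. Proof of Theorem B

We use Raikov's inequality [Ra]: nonempty finite unions of arcs $E,F\subset\mathbb R/w\mathbb Z$ satisfy $|E+F|\ge\min\{w,|E|+|F|\}$.

**Lemma 10.** *Let $A\subset S\subset\mathbb R$ be finite unions of intervals that are bounded below and contain a half-line. Let $C\subset[0,w]$ be a finite union of intervals with $0,w\in C$ and $|C|\ge v$. Suppose that $\eta<v/2$ and*
$$|S\setminus A|\le\eta,\qquad|(A+C)\setminus S|\le\eta,$$
$$|S\cap(-\infty,0)|\ge u/2,\qquad|[0,\infty)\setminus S|\ge u/2.$$
*Then $\Gamma(u,v)\le w+6\eta$.*

*Proof.* Since $\Gamma(u,v)\le u+v\le u+w$, we may assume that $u>6\eta$. Put $B=S\cup(A+C)$ and $G=B\setminus A$, so that $|G|\le2\eta<v$. For a set $E$, let $E_k$ be the image of $E\cap[(k-1)w,kw)$ in $\mathbb R/w\mathbb Z$. Write
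$$m_k=|A_k|,\qquad d_k=|G_k|,\qquad e_k=d_k+d_{k+1}<v.$$

Since $w\in C$, we have $A_k\subset B_{k+1}$. Hence $A_k+C\subset B_k\cup B_{k+1}\subset G_k\cup B_{k+1}$. If $m_k>0$, Raikov's inequality gives
$$|B_{k+1}|\ge\min\{w,m_k+v\}-d_k,\qquad m_{k+1}\ge\min\{w,m_k+v\}-e_k.\tag{12}$$
So each of the properties $m_k>0$ and $m_k>w-v$ passes from $k$ to $k+1$. Since $|A\cap(-\infty,0)|\ge u/2-\eta>0$, we have $m_0>0$.

If $m_0>w-v$, then (12) gives $|[0,\infty)\setminus B|\le\sum d_k\le2\eta$. This implies $u/2\le3\eta$, which we have excluded. Thus $m_0\le w-v$.

Let $i\ge1$ be the number of indices $k\le0$ with $m_k>0$. Let $j\ge1$ be the first index with $m_j>w-v$. By (12),
$$m_{k+1}\ge m_k+v-e_k\quad(-i<k<j),\qquad w-m_{k+1}\le e_k\quad(k\ge j).$$
Put $e_-=\sum_{k<0}e_k$ and $e_+=\sum_{k\ge0}e_k$. Then $\sum_{k\le0}d_k\le e_-$ and $e_-+e_+\le4\eta$. Iterating the inequalities above and summing gives
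$$\frac u2\le\sum_{k\le0}(m_k+d_k)\le i\,m_0-\frac{i(i-1)}2v+i\,e_-,$$
$$\frac u2\le\sum_{k\ge1}(w-m_k)\le j(w-m_0)-\frac{j(j+1)}2v+j\,e_+.$$
Divide by $i$ and $j$ respectively, and add:
$$\Gamma(u,v)\le\frac12\Big(\frac ui+iv\Big)+\frac12\Big(\frac uj+jv\Big)\le w+4\eta.\qquad∎$$

**The lower bound.** Apply Proposition 7 to an arbitrary subsequence. The resulting profiles satisfy $g(w)\ge v$ and $f(x^*)\ge u$, where $x^*=1-f(1)/2$. Hence
$$\int_0^{x^*}\phi=\int_{x^*}^1(1-\phi)=\frac{f(x^*)}2\ge\frac u2.$$
Let $\alpha$ be admissible with $X=\int(\phi-\alpha)<v/2$. It suffices to show that $\Gamma(u,v)\le w+6X$.

Take $A\subset S$ and $C$ from Lemma 8 with $\sigma=g'$, so that (9) holds. Add $[1,\infty)$ to $A$ and $S$, and translate both sets by $-x^*$. Replace $C$ by $\{0\}\cup(C\cap[0,w])$. For small $\epsilon$, Lemma 10 applies with
$$(u-2\epsilon,\ v-\epsilon,\ \max C,\ X+2\epsilon)$$
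in place of $(u,v,w,\eta)$, after decreasing the first parameter by a further $2\epsilon$ to allow for the error at both endpoints of $[x^*,1]$. Since $\max C\le w$ and $\Gamma$ is continuous, letting $\epsilon\to0$ proves the claim.

**The gain cannot exceed $v/2$.** Take $A=[0,\frac{1-v}2]$, $S=[0,\frac{1+v}2]$, $C=[0,v]$ and $P=D(A)\times D(S)$. Then $|P|=\delta^{-1+o(1)}$, and (1) holds for every $u\le1-v/2$. The slopes $D(C)$ are broad and satisfy the hypothesis at scale $\delta^w$. Lemma 9 gives
$$|\mathcal T|\le\delta^{-v/2-o(1)}M|P|^{1/2}.$$

**There is no gain if $w\ge\Gamma(u,v)$ and $u\le1/4$.** Decreasing $w$ strengthens the hypothesis, so we may assume that $w=\Gamma(u,v)$. Then $w>v$ and
$$u=\max_{j\ge1}(jw-j^2v)=2\sum_{k\ge0}c_k,\qquad c_k=\tfrac12\big(w-(2k+1)v\big)_+.$$
Let $J$ be the number of positive terms $c_k$. Define
$$I_k=\big[(k-\tfrac12)(w-v),\ kw\big],\qquad S_0=\bigcup_{k>-J}I_k.$$
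Since $I_k+[w-v,w]=I_{k+1}$, we have $S_0+[w-v,w]\subset S_0$. For $0\le k<J$, both the interval $I_{-k}$ and the gap between $I_k$ and $I_{k+1}$ have length $c_k$, and there are no later gaps. Therefore
$$|S_0\cap(-\infty,0)|=|[0,\infty)\setminus S_0|=u/2.$$

Both of these sets lie within distance $J(w-v)$ of the origin. The positive $c_k$ form an arithmetic progression with largest term $(w-v)/2$, so $u/2\ge J(w-v)/4$. Thus $J(w-v)\le2u\le\frac12$.

Put $S=(S_0+\frac12)\cap[0,1]$, and define profiles by $f'=2\cdot1_S$ and $g'=1_{[w-v,w]}$. Then $f(1)=1$, $f(\frac12)=u$ and $g(w)=v$. Also $\phi\oplus g'\le\phi$ on $[0,1]$. By Theorem A(2) and A(3), there is a broad sequence with these profiles and $|\mathcal T|\le\delta^{-o(1)}M|P|^{1/2}$. It satisfies all the hypotheses of Theorem B. ∎
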